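# A short proof of the Hass–Trnkova meshing theorem, with corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** The MidNormal algorithm of Hass and Trnkova approximates a smooth surface in $\mathbb R^3$ by a mesh with all angles in $[49.1^\circ,81.8^\circ]$. We give an elementary proof of their main theorem, in which one interpolation inequality replaces normal surface theory. Two of its seven assertions are false as printed. The edge-length interval needs a numerical correction, and the nearest-point projection can fail to be injective at all small scales, even for a round torus. We prove the other five as stated and repair these two. We also prove the companion GradNormal theorem by hand, with the exact upper angle bound.

## 1. Results

### The mesh

Let $f:\mathbb R^3\to\mathbb R$ be continuous, and let $F=f^{-1}(0)$ be a smooth closed surface across which $f$ changes sign. The sign change follows from the standing assumption in [1, §1.2] that $0$ is a regular value.

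Suppose $F$ has an embedded $\epsilon$-tubular neighbourhood $N$. Let $\pi:N\to F$ be the nearest-point projection, and let $n$ be the unit normal pointing towards $f>0$. Write $n(x)=n(\pi x)$ for $x\in N$. The signed distance $d=\operatorname{sign}(f)\operatorname{dist}(\cdot,F)$ is 1-Lipschitz, and $d(p+tn(p))=t$ for $p\in F$ and $|t|<\epsilon$.

Fix a shape $a>0$ and a scale $e>0$. Let $\Lambda$ be the lattice generated by
$$b_k=e\left(\cos\tfrac{2\pi k}3,\ \sin\tfrac{2\pi k}3,\ a\right),\qquad k=1,2,3.$$
Goldberg's tiling [3] is the standard triangulation of space in this basis. Its tetrahedra have vertices
$$A\in\Lambda,\quad C=A+b_i,\quad D=C+b_j,\quad B=D+b_k,\qquad\{i,j,k\}=\{1,2,3\}.$$
Each is congruent, with its labels, to
$$A=0,\quad B=e(0,0,3a),\quad C=e(1,0,a),\quad D=e\left(\tfrac12,\tfrac{\sqrt3}2,2a\right).\tag{1.1}$$
We also allow the whole tiling to be rotated and translated.

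Call a vertex *positive* if $f\ge0$ there, and *negative* otherwise. An edge or tetrahedron is *mixed* if it has vertices of both signs. Write $m_{XY}$ for the midpoint of $XY$.

In a mixed tetrahedron, the midpoints of the mixed edges span a triangle or a parallelogram. The **MidNormal mesh** $M$ is the union of these polygons, with $a=\sqrt3/4$. A parallelogram is cut along $m_{AD}m_{BC}$ if it contains these two points, and along $m_{AB}m_{CD}$ otherwise.

**Theorem 1.** *For every position of the tiling:*

1. *$M$ is an embedded surface. Every edge lies in two triangles, and every vertex link is a closed curve.*
2. *All angles lie in $[\arccos\sqrt{3/7},\ \arccos(1/7)]\subset(49.1^\circ,81.8^\circ)$.*
3. *All edge lengths lie in $[\sqrt{19}\,e/8,\ \sqrt{48}\,e/8]$, so their ratios are less than $1.59$.*
4. *The triangles around a vertex form a graph over a plane.*
5. *If $e<\epsilon/2$, the Hausdorff distance between $M$ and $F$ is at most $\sqrt7\,e/2$.*
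6. *If $e<\epsilon/2$, then $M$ is isotopic to $F$ in $N$.*

*The projection $\pi$ has the following two properties.*

**(7a)** *Fix $f$. For almost every rotation of the tiling and all small $e$, the map $\pi:M\to F$ is a homeomorphism for all translates of the tiling except a proportion $O(e)$.*

**(7b)** *Let $e/\epsilon$ be below an absolute constant. For every position of the tiling, one can slide each vertex of $M$ by less than $5e^2/\epsilon$ so that $\pi$ becomes a homeomorphism. The new mesh satisfies (1), (4), (5) and (6), has angles in $(49.1^\circ,81.8^\circ)$, and has edge ratios less than $1.59$.*

### Comparison with the printed theorem

Items (1), (2), (4), (5) and (6) give the corresponding items of [1, Theorem 1.1] at full strength. The other two printed items are false.

- Printed item (3) gives the interval $[e,1.58e]$. In fact every edge is shorter than $e$, and the ratio of the extreme edge lengths is $\sqrt{48/19}=1.589\ldots$.
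- Printed item (7) says that $\pi:M\to F$ is a homeomorphism for all small $e$. Proposition 4 is a counterexample. Statement (7a) recovers the conclusion for every surface and the unmodified algorithm, by positioning the tiling. Statement (7b) recovers it for every position, by a second-order change of the mesh.

### Previous work and what is new

The proof of (6) in [1] uses normalization moves, incompressibility and irreducibility. Its key lemma assumes tetrahedra of diameter at most $\epsilon/2$, which covers only $e\le\epsilon/\sqrt7$. The GradNormal angle bound, also published in [2], is obtained in [1] from a numerical study of 144 functions. All comments here on proofs and numbering refer to [1].

Isotopy theorems for piecewise-linear approximations, under other fineness conditions, are due to Plantinga and Vegter [4], Boissonnat, Cohen-Steiner and Vegter [5], Labelle and Shewchuk [6], and Boissonnat and Wintraecken [7]. I take from this literature the idea of comparing the gradient of an interpolant with the true normal. The tangent-ball estimate below is classical in the theory of reach [8]. Acute dihedral angles are used to control nearest-point projections in work on universal meshes [9]. No theorem from these papers is assumed.

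The main new step is the inequality in Lemma 3. It gives the full range $e<\epsilon/2$ without 3-manifold topology, and it also gives (7a) and (7b). To my knowledge the counterexample and the computer-free proof in Section 5 are new as well.

## 2. Items (1)–(5)

Let $\sigma$ and $g$ be the functions, affine on each tetrahedron, whose vertex values are the signs $\pm1$ and the values of $d$, respectively. For $s\ge0$ put
$$u_s=\sigma+sg,\qquad M_s=u_s^{-1}(0).$$
Then $M_0=M$. At a vertex $v$ we have $u_s(v)=\sigma(v)(1+s|d(v)|)$. So $M_s$ has one vertex inside each mixed edge, and one flat triangle or convex quadrilateral in each mixed tetrahedron. We triangulate it in the same way as $M$, and we prove (1), (4), (5) and (6) for every $M_s$.

Let $h$ be the diameter of a tetrahedron, so $h=\sqrt7\,e/2$. A mixed tetrahedron meets $F$. Hence there are finitely many of them, and $|d|\le h$ on each.

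**Items (1) and (4).** The polygons match along faces because $u_s$ is continuous. Consider the vertex of $M_s$ on a mixed edge $E$. The tetrahedra containing $E$ lie in wedges arranged cyclically around $E$. So a line parallel to $E$ meets their union within a single tetrahedron, and there $u_s$ is strictly monotone along the line.

Projection along $E$ is therefore injective on the union of the polygons at this vertex. It maps their corners to consecutive sectors that fill a neighbourhood of a point in the plane. This proves both items.

**Items (2) and (3).** A triangular polygon of $M$ is a half-size copy of a face. The sides of a parallelogram are half as long as two opposite edges of the tetrahedron.

Use $e/8$ as the unit. By (1.1), the squared half-lengths are $19$ for $AC,CD,DB$, $27$ for $AB$, and $28$ for $AD,BC$. The diagonals $m_{AD}m_{BC}$ and $m_{AB}m_{CD}$ have squared lengths $28$ and $48$. So only three triangles occur:

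| squared sides | cosines of the angles |
|---|---|
| $19,19,28$ | $\sqrt{7/19},\ \sqrt{7/19},\ 5/19$ |
| $19,27,28$ | $\sqrt{3/7},\ 5/\sqrt{133},\ \sqrt{3/19}$ |
| $28,28,48$ | $\sqrt{3/7},\ \sqrt{3/7},\ 1/7$ |

The extreme angles are $49.106\ldots^\circ$ and $81.786\ldots^\circ$.

**Item (5).** From here through Section 4, assume $e<\epsilon/2$, so that $h<\epsilon$. Every point of $M_s$ is within $h$ of $F$. Conversely, let $p\in F$ and $h<t<\epsilon$. The points $p\pm tn(p)$ lie in tetrahedra that miss $F$, so
$$u_s(p-tn(p))<0<u_s(p+tn(p)).\tag{2.1}$$
Thus the normal segment at $p$ meets $M_s$, necessarily within $h$ of $p$. ∎

The same observation gives a criterion for $\pi$ to be a homeomorphism. Gradients are always taken within the closed tetrahedron $\tau$ under discussion.

**Lemma 2.** *Suppose $\nabla u_s\cdot n(x)>0$ for every mixed $\tau$ and every $x\in\tau\cap M_s$. Then $\pi:M_s\to F$ is a homeomorphism.*

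*Proof.* Along a normal segment, $u_s$ is piecewise affine and has positive one-sided derivatives at every zero. So it has at most one zero, and by (2.1) it has exactly one. A continuous bijection from the compact set $M_s$ to $F$ is a homeomorphism. ∎

## 3. The inequality and item (6)

Let $v_i$ be the vertices of a tetrahedron, in the order $A,B,C,D$, and let $\lambda_i$ be its barycentric coordinates. For (1.1), the vectors $e\nabla\lambda_i$ are
$$\left(-\tfrac23,0,-\tfrac1{3a}\right),\quad\left(-\tfrac13,-\tfrac1{\sqrt3},\tfrac1{3a}\right),\quad\left(1,-\tfrac1{\sqrt3},0\right),\quad\left(0,\tfrac2{\sqrt3},0\right).$$
Hence $\nabla\lambda_i\cdot\nabla\lambda_j=G_{ij}/(27e^2)$ and $|v_i-v_j|^2=L_{ij}e^2/16$, where
$$G=\begin{pmatrix}28&-10&-18&0\\-10&28&0&-18\\-18&0&36&-18\\0&-18&-18&36\end{pmatrix},\qquad L=\begin{pmatrix}0&27&19&28\\27&0&28&19\\19&28&0&19\\28&19&19&0\end{pmatrix}.$$
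For every unit vector $w$ and every $j$,
$$\sum_i|\nabla\lambda_i\cdot w|\,|v_i-v_j|^2\le4e.\tag{3.1}$$
Indeed, the left side equals $w\cdot\sum_i\pm|v_i-v_j|^2\nabla\lambda_i$ for suitable signs. Its square is therefore at most $\frac{e^2}{6912}\sum_{i,k}L_{ij}L_{kj}|G_{ik}|$. The double sum is $108000$ for $j=A,B$ and $74848$ for $j=C,D$. Both are less than $16\cdot6912=110592$.

**Lemma 3.** *At every point $x$ of a mixed tetrahedron,*
$$|\nabla g-n(x)|\le\frac{2e-|g(x)-d(x)|}{\epsilon-|d(x)|}.$$

*Proof.* Put $n=n(x)$ and $\rho=\epsilon-|d(x)|$. Note that $\rho>2e-h>h/2$, since $3\sqrt7<8$.

For $0<t<\rho$, the point $c=x-tn$ has $d(c)=d(x)-t$. So for every $y$,
$$d(y)\le d(x)-t+|y-c|\le d(x)-t+\frac{t^2+|y-c|^2}{2t}=d(x)+n\cdot(y-x)+\frac{|y-x|^2}{2t}.$$
Apply the same argument to $-d$ and let $t\to\rho$. This gives
$$d(v_i)=d(x)+n\cdot(v_i-x)+r_i,\qquad|r_i|\le\frac{|v_i-x|^2}{2\rho}.$$
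Put $V=\sum_j\lambda_j(x)|v_j-x|^2$. Linear interpolation reproduces affine functions, so
$$|g(x)-d(x)|\le\frac V{2\rho},\qquad\nabla g-n=\sum_ir_i\nabla\lambda_i.\tag{3.2}$$

Fix a unit vector $w$ and put $\mu_i=\nabla\lambda_i\cdot w$. Then $\sum\mu_i=0$ and $\sum\mu_i\,(w\cdot v_i)=1$. The numbers $w\cdot v_i$ lie in an interval of length $h$, so $\sum|\mu_i|\ge2/h>1/\rho$.

Multiply the identity
$$|v_i-x|^2=\sum_j\lambda_j(x)|v_i-v_j|^2-V$$
by $|\mu_i|$ and sum over $i$. With (3.1) and (3.2), this gives
$$2\rho\,|(\nabla g-n)\cdot w|\le\sum_i|\mu_i|\,|v_i-x|^2\le4e-\frac V\rho\le4e-2|g(x)-d(x)|.\qquad∎$$

**Item (6).** Where $g(x)=0$, Lemma 3 gives
$$|\nabla g-n(x)|\le\frac{2e-|d(x)|}{\epsilon-|d(x)|}<1,$$
and hence $\nabla g\cdot n(x)>0$. By compactness there is $\delta>0$ such that $\nabla g\cdot n\ge\delta$ wherever $|g|\le\delta$ in a mixed tetrahedron.

On $M_s$ we have $|g|\le1/s$. So for large $s$ we have $\nabla u_s\cdot n\ge s\delta-|\nabla\sigma|>0$ on $M_s$. By Lemma 2, $M_s$ is then a graph $\{p+\varphi(p)n(p):p\in F\}$ with $\varphi$ continuous. Scaling $\varphi$ to zero is an isotopy from $M_s$ to $F$ in $N$.

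Finally, all the $M_s$ are isotopic in $N$. As $s$ varies, their vertices slide inside the mixed edges. Extending linearly over the triangles gives a continuous family of embeddings inside the mixed tetrahedra. ∎

## 4. The nearest-point projection

Since $\sum_i\nabla\lambda_i=0$, in each tetrahedron we have
$$\nabla\sigma\cdot\nabla g=\sum_{i<j}\frac{-G_{ij}}{27e^2}\,\bigl(\sigma(v_i)-\sigma(v_j)\bigr)\bigl(d(v_i)-d(v_j)\bigr)=\sum_{\text{mixed edges }ij}\frac{2|G_{ij}|}{27e^2}\bigl(|d(v_i)|+|d(v_j)|\bigr).\tag{4.1}$$
In particular $\nabla\sigma\cdot\nabla g\ge0$. Also $|\nabla\sigma|\le\sum|\nabla\lambda_i|<5/e$. In a mixed tetrahedron Lemma 3 gives $|\nabla g-n|\le2e/(\epsilon-h)$, so there
$$\nabla\sigma\cdot n\ge\nabla\sigma\cdot\nabla g-\frac{10}{\epsilon-h}.\tag{4.2}$$

**Item (7b).** Take $s=11/\epsilon$. For $e\le\epsilon/40$,
$$\nabla u_s\cdot n\ge-\frac{10}{\epsilon-h}+\frac{11}\epsilon\left(1-\frac{2e}{\epsilon-h}\right)>0.$$
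By Lemma 2, $\pi:M_s\to F$ is a homeomorphism.

At the ends of a mixed edge, $|u_s|$ lies in $[1,1+sh]$. So the zero of $u_s$ on that edge is within $sh^2/4<5e^2/\epsilon$ of the midpoint. Angles and edge ratios therefore change by $O(e/\epsilon)$, and the strict bounds in (2) and (3) persist when $e/\epsilon$ is small. ∎

**Item (7a).** The faces of the tiling have finitely many unit normals $\nu$. By Sard's theorem, for almost every rotation all of them are regular values of the Gauss map $n:F\to S^2$. Fix such a rotation. The constants below depend on it and on $F$.

If $\pi:M\to F$ is not a homeomorphism, Lemma 2 gives a point $x$ of a mixed tetrahedron with $\nabla\sigma\cdot n(x)\le0$. By (4.2), the sum (4.1) is $O(1)$.

The edges with $G_{ij}\ne0$ form the cycle $A,C,D,B$, and at least two of them are mixed. Hence $d=O(e^2)$ at three vertices. Let $v$ be one of these, and let $v_l$ be the fourth vertex. Then
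$$n(\pi v)=n(x)+O(e)=\nabla g+O(e)=d(v_l)\nabla\lambda_l+O(e).$$
So $n(\pi v)$ is within $O(e)$ of a face normal $\nu=\pm\nabla\lambda_l/|\nabla\lambda_l|$.

Since $\nu$ is a regular value, $\pi v$ is within $O(e)$ of one of the finitely many points $q\in F$ with $n(q)=\nu$. The height function $p\mapsto\nu\cdot p$ on $F$ is critical at $q$, and $|v-\pi v|=O(e^2)$. Therefore
$$\nu\cdot(v-q)=O(e^2).\tag{4.3}$$

The affine function $\lambda_l$ is an integer at every vertex of the tiling. So the heights of the vertices in direction $\nu$ form an arithmetic progression with step $1/|\nabla\lambda_l|\ge\sqrt3\,e/2$. Under a uniformly random translation modulo the lattice, the offset of this progression is uniform. Thus, for each of the finitely many pairs $(\nu,q)$, the probability that some vertex satisfies (4.3) is $O(e)$. ∎

This completes the proof of Theorem 1. The exceptional positions in (7a) do occur.

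**Proposition 4.** *There is a round torus $F=f^{-1}(0)$, with $0$ a regular value, such that for the tiling with vertex set $\Lambda$ and every sufficiently small $e$, the map $\pi:M\to F$ is not injective.*

*Proof.* Place a torus of revolution in the half-space $y\le0$ so that it touches the plane $y=0$ along a circle $\Gamma$. Arrange that $\Gamma$ passes through the origin with tangent direction $(1,0,4a)$. Take $f$ positive inside the torus.

In the tetrahedron (1.1), the face $ABC$ lies in $y=0$, and $\Gamma$ is tangent at $A$ to the median from $A$. For small $e$, therefore, $\Gamma$ misses $B$ and $C$ and crosses the segment $m_{AB}m_{AC}$ at an interior point $q$. The vertex $A$ is positive because $f(A)=0$, and $B,C,D$ are negative. So $M$ contains the triangle $m_{AB}m_{AC}m_{AD}$. Since
$$m_{AD}=\tfrac12(m_{AB}+m_{AC})+\left(0,\tfrac{\sqrt3}4e,0\right),$$
this triangle contains $q+(0,t,0)$ for all small $t\ge0$. All these points have nearest point $q$, because $F\subset\{y\le0\}$. ∎

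The algorithm in [1] uses $e=1/k$ and surfaces in the unit cube. To match this, translate a small such torus into the cube by a lattice vector of scale $1/k_0$, and let $k$ run through the multiples of $k_0$.

## 5. GradNormal by hand

This section is not needed for Theorem 1. It treats the companion result [1, Theorem 1.2].

Let $f$ be smooth with regular value $0$. Form the midpoint mesh $M$ with $a=\sqrt2/4$, using the diagonal $m_{AC}m_{BD}$ in place of $m_{AB}m_{CD}$. The proofs of item (1) and of (2.1) apply unchanged.

Delete the vertices of valence four and fill each hole with two triangles, using either diagonal. Call the result $M'$. The **GradNormal mesh** $M^1$ is obtained by moving each vertex $v$ of $M'$ to $v-f(v)\nabla f(v)/|\nabla f(v)|^2$.

**Theorem 5.** *For small $e$, the map $\pi:M^1\to F$ is a homeomorphism. As $e\to0$, the mesh $M^1$ converges to $F$ in the piecewise-$C^1$ sense, and its angles lie within $o(1)$ of*
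$$[\operatorname{arccot}\sqrt2,\ \arccos(-1/5)]=[35.264\ldots^\circ,\ 101.536\ldots^\circ].$$
*The upper endpoint cannot be lowered.*

So the bound $101.5^\circ$ in [1] must be read as a rounded value. The interval $[35.2^\circ,101.54^\circ]$ is valid for all small $e$.

*Proof.* **The triangles of $M'$.** Put $b_0=-(b_1+b_2+b_3)$. For this value of $a$, the four vectors $b_i$ have equal lengths and equal mutual angles. The tetrahedra correspond to the closed lattice paths that use each $b_i$ once. So every symmetry of the cycle $A,C,D,B$ extends to a symmetry of the tiling. After a similarity,
$$A=(0,0,1),\quad D=(0,0,-1),\quad B=(1,1,0),\quad C=(1,-1,0).$$
A short edge lies in six tetrahedra. The long edge $AD$ lies in four, which form an octahedron with equator $B,C,-B,-C$.

A parallelogram containing $m_{AD}$ is cut through $m_{AD}$. So a mesh vertex $m_{AD}$ has valence four exactly when $\pm B,\pm C$ all have the same sign. Its neighbours then lie on short edges and span a square. In particular, the deletions do not interfere with each other.

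Up to symmetry and reversal of signs, each triangle of $M'$ belongs to one of the four pieces below. The last column follows from requiring a vector $n$ to satisfy $n\cdot(v-v')\ge0$ for each listed positive vertex $v$ and negative vertex $v'$.

| piece | positive | negative | normal | conditions on $n$ |
|---|---|---|---|---|
| square | $B,C$ | $A,D$ | $(1,0,0)$ | $\lvert n_2\rvert+\lvert n_3\rvert\le n_1$ |
| filled square | $A$ | $D,\pm B,\pm C$ | $(0,0,1)$ | $\lvert n_1\rvert+\lvert n_2\rvert\le n_3$ |
| rhombus | $A,B$ | $C,D$ | $(0,1,1)$ | $n_2,n_3\ge0,\ \lvert n_1\rvert\le n_2+n_3$ |
| surviving triangle | $A,-B$ | $B,C,D$ | $(-1,0,1)$ | $-n_1,n_3\ge0,\ \lvert n_2\rvert\le n_3-n_1$ |

Rotate the normal of the piece to the third axis, and write a nonzero such $n$ as a positive multiple of $(\xi,\eta,1)$. Up to similarity, only two cases remain.

- **Case I** (first two rows): the triangle $(0,0),(1,0),(1,1)$, with $|\xi|+|\eta|\le1$.
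- **Case II** (last two rows): the triangle $(\pm1,0),(0,\sqrt2)$, with $|\xi|\le\sqrt2$ and $|\eta|\le1$.

**Projected angles.** Put $S=1+\xi^2+\eta^2$. If $v,w$ are horizontal, the angle $\theta$ between their projections to $n^\perp$ satisfies
$$\cot\theta=\frac{S\,v\cdot w-(\xi v_1+\eta v_2)(\xi w_1+\eta w_2)}{\sqrt S\,|v\times w|}.$$
We claim that $-1/\sqrt{24}\le\cot\theta\le\sqrt2$, which is the interval in the theorem. By symmetry there are four angles to check.

*Case I, right angle.* Here $|\cot\theta|=|\xi\eta|/\sqrt S\le1/\sqrt{24}$, because $|\xi\eta|\le\frac14$ and $S\ge1+2|\xi\eta|$.

*Case I, acute angle.* Here $\cot\theta=(1+\eta^2-\xi\eta)/\sqrt S$. The numerator is positive and at most $1+|\eta|\le\sqrt{2S}$.

*Case II, base angle.* Here $\cot\theta=(1+\eta^2-\sqrt2\,\xi\eta)/\sqrt{2S}$. The numerator is at least $(1-|\eta|)^2$. By Cauchy–Schwarz it is at most $\sqrt{1+3\eta^2}\sqrt S\le2\sqrt S$.

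*Case II, apex.* Here $\cot\theta=(1+2\xi^2-\eta^2)/\sqrt{8S}$. The numerator lies in $[0,2S]$, and $S\le4$.

**Passing to the limit.** Take any sequence $e\to0$, a triangle of each $M'$, and a point $x_e$ in that triangle. Along a subsequence, the row of the table is constant and $n(x_e)$ converges, in the model coordinates, to a unit vector $n$.

For points $v,v'$ within $O(e)$ of $x_e$, Taylor's formula gives
$$d(v)-d(v')=n(x_e)\cdot(v-v')+O(e^2),\qquad\frac{f(v)\nabla f(v)}{|\nabla f(v)|^2}=d(v)\,n(x_e)+O(e^2).$$
By the first formula, $n$ satisfies the conditions in the table. By both formulas, the moved triangle, rescaled and translated, converges to the projection of the model triangle onto $n^\perp$. That projection is nondegenerate and preserves orientation.

The sequence was arbitrary, so the angle bounds hold uniformly up to $o(1)$. For the same reason, the oriented unit normals of the triangles of $M^1$ differ from the nearby normals of $F$ by $o(1)$. Also $M^1$ lies within $O(e)$ of $F$. Piecewise-$C^1$ convergence therefore follows once $\pi|_{M^1}$ is known to be a homeomorphism.

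**The homeomorphism.** We use a standard degree argument (compare [10, Appendix II]). Let $\psi:M'\to F$ be the vertex move, extended linearly, followed by $\pi$. For small $e$ it is an orientation-preserving embedding on each triangle.

Identify $M$ with $M'$ by flattening the pyramids at the deleted vertices. Moving points along straight segments in $N$ shows that $\psi$ is homotopic to $\pi|_M$. By (2.1), a generic normal segment crosses $M$ algebraically once. So $\psi$ has degree one over each component of $F$.

The fibres of $\psi$ are finite. The local degree at a point counts the nearby preimages of a generic nearby value, all with positive sign, and so is at least one. The local degrees in each fibre sum to one. Hence $\psi$ is bijective, $M^1$ is embedded, and $\pi|_{M^1}$ is a homeomorphism.

**Sharpness.** Fix a sphere through the lattice origin $A$ whose inward normal there is a positive multiple of $-(2,1,1)$ in the model coordinates. Take $f>0$ inside. The edge $AC$ is tangent to the sphere, so for small $e$ the vertices $A,D$ are positive and $B,C$ are negative.

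The resulting square has an uncut corner at $m_{AB}$, with sides $(0,-1,0)$ and $(0,0,-1)$. Their projections to the tangent plane have inner product $-1/6$ and squared lengths $5/6$. The corresponding angle of $M^1$ therefore tends to $\arccos(-1/5)$. ∎
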